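\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title{Resultants and the degree of the real Wronski map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}^\lambda}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\x}{\mathbf{x}}
\newcommand{\nsyt}{\mathsf{f}^\lambda}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\SYT}{\mathsf{SYT}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
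\maketitle

\begin{abstract}
Levinson and Purbhoo showed that, over the polynomials with a given
number of real roots, the real Wronski map of a Schubert cell can be
oriented so that its degree is a value of a symmetric group character.
Their theorem implies the Shapiro--Shapiro conjecture. We give a short
proof of it. We write the function defining the orientation as a ratio
of resultants and discriminants, and read off its sign on a single
totally real fibre. The case of non-real roots then follows from the
identity $p_2=s_2-s_{11}$.
\end{abstract}

\section{Introduction}

\subsection{Wronskians with real roots}

In the 1990s, B.~Shapiro and M.~Shapiro predicted that Schubert problems
on a Grassmannian have only real solutions when their flags osculate a
rational normal curve at real points. In terms of the \defn{Wronskian}
$\Wr(f_1,\dots,f_d):=\det\big(f_i^{(j-1)}\big)$, the prediction reads as
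follows.

\begin{theorem}[Shapiro--Shapiro conjecture]
\label{thm:shapiro}
Let $(f_1,\dots,f_d)$ be a basis of a subspace $\x\subset\CC[z]$.
If every root of $\Wr(f_1,\dots,f_d)$ is real, then $\x$ has a basis
in $\RR[z]$.
\end{theorem}

Eremenko and Gabrielov \cite{EG-rat} settled the case $d=2$. Mukhin,
Tarasov and Varchenko \cite{MTV1,MTV2} proved the general case using the
Gaudin model, and their method has since been recast in the group algebra
of the symmetric group \cite{KP,Pur}. Levinson and Purbhoo \cite{LP}
deduced Theorem~\ref{thm:shapiro} from a topological statement that also
covers Wronskians with non-real roots. Our aim is to give a short proof
of that statement.

\subsection{The degree theorem}
\label{sec:statement}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ be a partition of $n$.
The \defn{Schubert cell} $\X$ is the set of subspaces $\x\subset\CC[z]$
with a basis $(f_1,\dots,f_d)$ such that $\deg f_i=\lambda_i+d-i$.
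The free coefficients of the reduced echelon basis identify $\X$ with
$\CC^n$. Let $\Pn\cong\CC^n$ be the space of monic polynomials of
degree~$n$. The \defn{Wronski map} $\Wr:\X\to\Pn$ sends $\x$ to the monic
multiple of $\Wr(f_1,\dots,f_d)$. We write $J$ for its Jacobian
determinant.

For $\mu=2^{n_2}1^{n_1}\vdash n$, let $\Pn(\mu)\subset\Pn(\RR)$ be the
set of polynomials with exactly $n_1$ real roots, all of them simple.
This is a connected open set, which we orient by its coordinates. Let
$\X(\mu)$ be its preimage in $\X(\RR)$.

Let $Z\subset\X$ be the set of $\x$ such that, for some $b\in\CC$, the
matrix
\begin{equation}
\label{eqn:matrix}
  \big(f_i^{(j)}(b)\big)_{1\le i\le d,\ 0\le j\le d-2}
\end{equation}
has rank less than $d-1$. It is the zero set of a squarefree real
polynomial $\Phi=\Phi^\lambda$, which is constant if $Z$ is empty. The
\defn{character orientation} of $\X(\mu)$ is the coordinate orientation
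multiplied by the sign of $\Phi$. (We check that this makes sense in
Section~\ref{sec:definition}.) To fix the overall sign, choose a point
$\x_*\in\X(1^n)$ with $J(\x_*)\ne0$, and require that
$\Phi(\x_*)J(\x_*)>0$. A particular such point is used in \cite{LP}; we
will see that the choice is immaterial.

Let $\chi^\lambda$ be the irreducible character of the symmetric group
indexed by $\lambda$.

\begin{theorem}[Levinson--Purbhoo]
\label{thm:main}
For every $\lambda\vdash n$ and $\mu=2^{n_2}1^{n_1}\vdash n$, the map
$\Wr:\X(\mu)\to\Pn(\mu)$ has degree $\chi^\lambda(\mu)$ when $\X(\mu)$
carries the character orientation.
\end{theorem}

In particular a regular value in $\Pn(\mu)$ has at least
$|\chi^\lambda(\mu)|$ real preimages, a bound first obtained by Mukhin
and Tarasov \cite{MT}.

\subsection{Ingredients of the proof}

The only earlier proof of Theorem~\ref{thm:main} that we know is the
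original one. It constructs special fibres for every $\mu$, joins their
real points by paths obtained from a family over the moduli space of
stable curves, follows the signs along these paths, and applies the
Murnaghan--Nakayama rule. Levinson and Purbhoo suggested that an explicit
expression for $\Phi$ might lead to a shorter argument
\cite[Section 6.3]{LP}. We provide such an expression.

Let $W_i$ be the monic multiple of $\Wr(f_i,\dots,f_d)$. It depends only
on $\x$, and $W_1=\Wr(\x)$. For monic $g$ and $h=\prod_k(z-t_k)$, put
$\Res(g,h):=\prod_k g(t_k)$ and $\Disc(h):=\prod_{k<l}(t_k-t_l)^2$.

\begin{theorem}
\label{thm:formula}
There is a non-zero real constant $C$ such that
\[
  \Phi=C\,\prod_{i=1}^{d-1}\frac{\Res(W_i,W_{i+1})}{\Disc(W_{i+1})}\,.
\]
\end{theorem}

From here, Theorem~\ref{thm:main} takes two steps.
\begin{enumerate}
\item Over a polynomial whose roots are negative and of very different
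sizes, the fibre has one real point for each standard tableau $T$. Up to
signs independent of $T$, both $J$ and $\Phi$ have sign $(-1)^{\inv(T)}$
there, where $\inv$ counts inversions. This settles $\mu=1^n$.
\item Over a polynomial with $n_2$ real double roots, we compare the
perturbation into $\Pn(1^n)$ with the perturbation into $\Pn(\mu)$. Each
double root replaces a factor $s_2+s_{11}$ by $s_2-s_{11}=p_2$, and the
degree becomes $\langle s_\lambda,p_\mu\rangle=\chi^\lambda(\mu)$.
\end{enumerate}
Thus we construct just one fibre, and need no moduli spaces, connecting
paths, or analysis of the ramification divisor. The only facts about the
Wronski map that we quote are the classical ones in
Proposition~\ref{prop:classical}.

Several ingredients come from earlier work. The fibre in the first step,
the coordinates used to find it, and the sign of $J$ on it are due to
Eremenko and Gabrielov \cite{EG-deg}; we include a short derivation.
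Totally real fibres had been found before that by Sottile \cite{Sot}.
The product in Theorem~\ref{thm:formula} is, up to normalization, the
reciprocal of the master function of the Gaudin model evaluated at the
roots of the $W_i$; see Scherbak \cite{Sch}, who writes it with
resultants and discriminants, and Mukhin--Varchenko \cite{MV}. We have
not seen it identified with $\Phi$. The two kinds of double root, and
their different effects on the sign, are central to \cite{LP}. Comparing
real counts across the collision of two real points is also familiar from
the work of Welschinger \cite{Wel}.

\subsection{An example}

If $d=2$, then $Z$ is the locus where $f_1$ and $f_2$ have a common root.
At a root $t$ of $f_2$ the Wronskian equals $f_1(t)f_2'(t)$, so
Theorem~\ref{thm:formula} says that $\Phi$ is a multiple of
$\Res(f_1,f_2)$.

For $\lambda=(2,1)$, take $f_1=z^3+vz^2+uvz$ and $f_2=z+w$ with
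$u,v,w>0$. Then
\[
  W_1=z^3+\tfrac12(v+3w)z^2+vwz+\tfrac12uvw\,.
\]
Up to constants, the Jacobian in these coordinates is $vw(3w-v)$, and
$\Phi=w(w^2-vw+uv)$. The two standard tableaux correspond to the regions
$u\ll v\ll w$ and $u\ll w\ll v$. Both expressions are positive in the
first region and both are negative in the second, so the degree for
$\mu=1^3$ is $2$. If two roots of the Wronskian collide and leave the
real line, exactly one of the two preimages passes through $Z$. The
degree for $\mu=21$ is therefore $1-1=0$.

\subsection{Outline}

Section~\ref{sec:preliminaries} collects the classical background.
In Section~\ref{sec:orientation} we describe $\Phi$ near a double root
and prove Theorem~\ref{thm:formula}. The two steps above are carried out
in Sections~\ref{sec:real} and~\ref{sec:complex}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Orders of vanishing}

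For any vector $\alpha=(\alpha_1,\dots,\alpha_d)$ of non-negative
integers, the Vandermonde determinant gives
\begin{equation}
\label{eqn:monomials}
  \Wr(z^{\alpha_1+d-1},\dots,z^{\alpha_d})
  =(-1)^{\binom d2}D(\alpha)\,z^{|\alpha|}\,,
  \qquad
  D(\alpha):=\prod_{i<j}(\alpha_i-\alpha_j+j-i)\,.
\end{equation}
Note that $D(\alpha)>0$ if $\alpha$ is a partition.

Let $\x\subset\CC[z]$ have dimension $d$, and let $b\in\CC$. The orders
of vanishing at $b$ of the non-zero elements of $\x$ are the numbers
$\alpha_i+d-i$, for a unique partition $\alpha$. We call $\alpha$ the
\defn{type} of $\x$ at $b$. By \eqref{eqn:monomials}, $\Wr(\x)$ vanishes
to order exactly $|\alpha|$ at $b$. Hence a double root of $\Wr(\x)$ is
either \defn{horizontal}, of type $(2)$, or \defn{vertical}, of type
$(1,1)$.

The condition that the type contain a given partition is closed in
$(\x,b)$, as it is a set of upper bounds on ranks of matrices of
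derivatives. In particular, \eqref{eqn:matrix} has rank less than $d-1$
if and only if the type contains $(1,1)$.

\subsection{Schubert calculus}

Work in the Grassmannian of $d$-planes of polynomials of degree at most
some large bound. The \defn{Schubert variety} $X_\alpha(b)$ consists of
the planes whose type at $b$ contains $\alpha$; it is empty if $\alpha$
has more than $d$ non-zero parts. Thus
$Z=\X\cap\bigcup_b X_{(1,1)}(b)$, which is how $Z$ is defined in
\cite{LP}.

Write $s_\alpha$ for the Schur functions, $p_\mu$ for the power sums, and
$\langle\,,\rangle$ for the inner product making the $s_\alpha$
orthonormal. The Frobenius formula is
$\chi^\lambda(\mu)=\langle s_\lambda,p_\mu\rangle$. The set
$\SYT(\lambda)$ of standard tableaux has
$\nsyt=\langle s_\lambda,s_1^n\rangle$ elements.

\begin{proposition}
\label{prop:classical}
\leavevmode
\begin{enumerate}[(i)]
\item $\Wr:\X\to\Pn$ is a finite morphism, and each of its
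scheme-theoretic fibres has length $\nsyt$.
\item If $b_1,\dots,b_k\in\CC$ are distinct and
$|\alpha^1|+\dots+|\alpha^k|=n$, then the scheme
$\X\cap X_{\alpha^1}(b_1)\cap\dots\cap X_{\alpha^k}(b_k)$ has length
$\langle s_\lambda,s_{\alpha^1}\dotsm s_{\alpha^k}\rangle$.
\end{enumerate}
\end{proposition}

This is the theorem of Eisenbud and Harris that Schubert varieties for
distinct osculating flags meet properly \cite[Theorem 2.3]{EH}, combined
with ordinary Schubert calculus \cite[Section 9.4]{Ful}. (The closure of
$\X$ is the Schubert variety at $\infty$ of class dual to $s_\lambda$.
Its boundary contributes nothing, since the Wronskian has degree less
than $n$ there.)

By (i), $\Wr:\X\to\Pn$ is proper and open, and taking preimages preserves
codimension. Call $g\in\Pn(\RR)$ \defn{general} if it has $n$ distinct
roots and $\nsyt$ distinct preimages in $\X$. General polynomials are
dense in $\Pn(\RR)$, and $J\neq0$ at their preimages.

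\section{Orientations}
\label{sec:orientation}

\subsection{The character orientation}
\label{sec:definition}

We first justify the definitions of Section~\ref{sec:statement}. The
pairs $(\x,b)$ at which the $d\times(d-1)$ matrix \eqref{eqn:matrix}
drops rank form a determinantal locus in $\X\times\CC$, whose components
have codimension at most $2$. This locus is finite over $\X$, because $b$
is a root of the monic polynomial $\Wr(\x)$. So its image $Z$ is closed,
with components of dimension at least $n-1$. As $\Disc(W_1)$ vanishes on
$Z$, it is a hypersurface (possibly empty). It is stable under
conjugation, so its squarefree equation $\Phi$ can be taken real.

The zeros of $\Phi$ in $\X(\mu)$ lie over polynomials with a repeated
non-real root, so they have real codimension at least $2$. Removing them
disconnects no component of $\X(\mu)$. Hence $\Phi$ has a well-defined
sign on each component, and the character orientation exists. The map
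$\Wr:\X(\mu)\to\Pn(\mu)$ is proper with connected target, so it has a
degree. For any general $g\in\Pn(\mu)$ this degree is
\begin{equation}
\label{eqn:degree}
  \sum_{\x\in\X(\RR),\ \Wr(\x)=g}\sgn(\x)\,,
\end{equation}
where $\sgn(\x)=\pm1$ is the sign of $\Phi(\x)J(\x)$.

\subsection{Double roots}

Suppose $b$ is a root of $\Wr(\x_0)$ of multiplicity exactly $2$. For
$\x$ near $\x_0$, the two roots of $\Wr(\x)$ near $b$ give a factor
\[
  Q(z)=(z-b)^2+Q_1(z-b)+Q_0\,,
\]
where $Q_0,Q_1$ are holomorphic in $\x$ and vanish at $\x_0$. Let
$\delta_b:=Q_1^2-4Q_0$ be its discriminant. We write $F\doteq G$ if $F$
is $G$ times a non-vanishing holomorphic function near $\x_0$.

\begin{lemma}
\label{lem:local}
Suppose that $\Wr(\x_0)$ has no root of multiplicity greater than $2$.
\begin{enumerate}[(i)]
\item For each double root $b$, the differential of $\delta_b$ at $\x_0$
is non-zero.
\item If $\x$ is near $\x_0$ and $\delta_b(\x)=0$, then the double root
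of $\Wr(\x)$ near $b$ has the same type as $b$.
\item $\Phi\doteq\prod_{b\ \mathrm{vertical}}\delta_b$ and
$\Disc(W_1)/\Phi\doteq\prod_{b\ \mathrm{horizontal}}\delta_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orders of $\x_0$ at $b$ are obtained from $0,\dots,d-1$ by replacing
one number $e\in\{d-2,d-1\}$ by $e+2$. Choose a basis $(h_1,\dots,h_d)$
with these orders, where $h_1$ has order $e+2$. The operator
$h\mapsto h+\tau h''$ preserves degrees, so it moves $\x_0$ along a curve
in $\X$. Since $e+2\ge d$, the row of $h_1$ in the Wronskian matrix
vanishes at $b$. Therefore
\[
  \Wr(h_1+\tau h_1'',\dots,h_d+\tau h_d'')(b)
  =\tau\,\Wr(h_1'',h_2,\dots,h_d)(b)+O(\tau^2)\,.
\]
The coefficient of $\tau$ is non-zero, because $h_1'',h_2,\dots,h_d$ have
orders $0,\dots,d-1$ in some order. Since $Q_0\doteq\Wr(\x)(b)$, we get
$d\delta_b=-4\,dQ_0\ne0$ at $\x_0$, proving (i).

Part (ii) holds because containing $(2)$ and containing $(1,1)$ are
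closed conditions on the type, and only one of them holds at $(\x_0,b)$.

By (ii), near $\x_0$ the set $Z$ is the union of the hypersurfaces
$\{\delta_b=0\}$ with $b$ vertical. These are smooth by (i), and distinct
because polynomials with two double roots have codimension $2$. As $\Phi$
is squarefree, this gives the first formula in (iii). The second follows
from $\Disc(W_1)\doteq\prod_b\delta_b$.
\end{proof}

\subsection{The resultant formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
If $d=1$ then $Z$ is empty, and there is nothing to prove. Let $d\ge2$,
and put $\nu=(\lambda_2,\dots,\lambda_d)$ and
$\x'=\langle f_2,\dots,f_d\rangle$. The map $\x\mapsto\x'$ is a
coordinate projection $\X\to\mathcal{X}^\nu$, and $W_2=\Wr(\x')$. By
induction on $d$, it suffices to show that
\begin{equation}
\label{eqn:step}
  \Res(W_1,W_2)\doteq\Phi^\lambda(\x)\cdot
  \frac{\Disc(W_2)}{\Phi^\nu(\x')}
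\end{equation}
near every point outside a subvariety of codimension at least $2$.
Indeed, the ratio of the two sides is then a real rational function on
affine space with trivial divisor, hence a non-zero real constant.

We may thus assume that all roots of $W_1$ and $W_2$ have multiplicity at
most $2$. Let $\alpha$ and $\beta$ be the types of $\x$ and $\x'$ at a
point $b$. The orders of $\x'$ are those of $\x$ with one omitted, so
$\beta=(\alpha_1+1,\dots,\alpha_{r-1}+1,\alpha_{r+1},\dots,\alpha_d)$ for
some $r$. With $|\alpha|,|\beta|\le2$, the possibilities are as follows.
\[
\begin{array}{c|c|c|c|c}
 \alpha & \varnothing & (1) & (2) & (1,1)\\ \hline
 \beta & \varnothing,\ (1),\ (1,1) & \varnothing,\ (2) & \varnothing
       & (1),\ (2)
\end{array}
\]
In particular,
\begin{equation}
\label{eqn:common}
  W_1(b)=W_2(b)=0
  \quad\Longleftrightarrow\quad
  \alpha=(1,1)\ \text{ or }\ \beta=(2)\,.
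\end{equation}

We claim that the points $\x$ having $\alpha=(1,1)$ \emph{and}
$\beta=(2)$ at some $b$ form a set of codimension at least $2$. For such
a point, $\x'$ lies on the hypersurface $\Disc(W_2)=0$, and $\x'$ leaves
finitely many choices for $b$. Given $\x'$ and $b$, the closed condition
$\alpha\supset(1,1)$ does not hold on the whole affine space lying over
$\x'$. To see this, note that $\x'$ has orders $0,\dots,d-3,d$ at $b$,
and $\x=\x'+\langle h\rangle$ with $h$ of order $d-1$. Replacing $h$ by
$h+(z-b)^{d-2}$ keeps its degree and changes $\alpha$ to $(1)$. This
proves the claim, and we discard these points too.

Let $\x_0$ be a remaining point. Each common root $b$ is now a double
root of one of $W_1,W_2$ and a simple root of the other. For $\x$ near
$\x_0$, let $Q$ be the corresponding quadratic factor of the former,
$\delta_b$ its discriminant, and $t$ the root of the latter near $b$.
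Then $\Res(W_1,W_2)\doteq\prod_b Q(t)$, with one factor for each common
root. The function
\[
  Q(t)=(t-b)^2+Q_1(t-b)+Q_0
\]
has differential $dQ_0=-\frac14d\delta_b$ at $\x_0$. This is non-zero by
Lemma~\ref{lem:local}(i), applied to $\X$ or to $\mathcal{X}^\nu$.
Moreover $Q(t)$ vanishes wherever $\delta_b$ does: there the double root
keeps its type, by Lemma~\ref{lem:local}(ii), so it is a common root by
\eqref{eqn:common}. Hence $Q(t)\doteq\delta_b$.

By \eqref{eqn:common}, $\Res(W_1,W_2)$ is therefore a unit times the
product of the $\delta_b$ over the vertical double roots of $W_1$ and the
horizontal double roots of $W_2$. By Lemma~\ref{lem:local}(iii), this is
\eqref{eqn:step}.
\end{proof}

\section{Real roots}
\label{sec:real}

\subsection{Coordinates}

Following \cite{EG-deg}, attach a variable $u_{ij}>0$ to each box $(i,j)$
of $\lambda$, and let $\x(u)\in\X(\RR)$ be spanned by
\begin{equation}
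\label{eqn:chart}
  f_i=\sum_{j=0}^{\lambda_i}
      u_{i,j+1}u_{i,j+2}\dotsm u_{i,\lambda_i}\,z^{j+d-i}\,,
  \qquad i=1,\dots,d\,.
\end{equation}
Since $f_{i+1},\dots,f_d$ have orders $d-i-1,\dots,0$ at the origin,
$f_i$ is the only monic element of $\x(u)$ of its degree that is
divisible by $z^{d-i}$, and it is found by solving an invertible linear
system. So $u$ can be recovered smoothly from $\x(u)$. Thus
$u\mapsto\x(u)$ is injective with non-zero Jacobian. As its domain is
connected, this Jacobian has constant sign.

Fix $T\in\SYT(\lambda)$. Let $\lambda^k$ be the shape formed by the
entries $1,\dots,k$, and let $A_i$ be the set of entries in rows
$i,\dots,d$. Write $u_k$ for the variable in the box containing $k$, and
put $q_k:=u_k/u_{k+1}$, where $u_{n+1}:=1$. Finally, let
$D_i(\alpha):=D(\alpha_i,\dots,\alpha_d)$.

\begin{lemma}
\label{lem:roots}
For small positive $q=(q_1,\dots,q_n)$, the roots of $W_i$ at $\x(u)$ are
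real and distinct. They are $-c_{ik}(q)u_k$ for $k\in A_i$, where
$c_{ik}$ is real analytic in a neighbourhood of $q=0$, and
\[
  c_{ik}(0)=D_i(\lambda^{k-1})/D_i(\lambda^k)>0\,.
\]
\end{lemma}

\begin{proof}
First take $i=1$. By \eqref{eqn:monomials}, \eqref{eqn:chart} and
multilinearity,
\[
  D(\lambda)\,W_1(z)=\sum_\alpha D(\alpha)\,z^{|\alpha|}
  \prod_{l\notin\alpha}u_l\,.
\]
The sum is over integer vectors with $0\le\alpha_r\le\lambda_r$, and we
identify $\alpha$ with the set of entries of $T$ lying in the first
$\alpha_r$ boxes of row $r$, for $r=1,\dots,d$. Substitute $z=u_k\zeta$
and divide by $u_k^k\,u_{k+1}\dotsm u_n$. The result is
\[
  \sum_\alpha D(\alpha)\,\zeta^{|\alpha|}
  \prod_{l<k,\ l\notin\alpha}\frac{u_l}{u_k}
  \prod_{l>k,\ l\in\alpha}\frac{u_k}{u_l}\,.
\]
Each ratio here is a non-constant monomial in $q$. So at $q=0$ only
$\alpha=\lambda^{k-1}$ and $\alpha=\lambda^k$ survive, leaving
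$\zeta^{k-1}\big(D(\lambda^{k-1})+D(\lambda^k)\zeta\big)$. The non-zero
root of this polynomial is simple, and so extends to a real analytic root
$-c_{1k}(q)$. The $n$ roots $-c_{1k}(q)u_k$ of $W_1$ are distinct for
small $q$, since their successive ratios tend to $0$.

For general $i$, apply this to the partition
$(\lambda_i,\dots,\lambda_d)$ and rows $i,\dots,d$ of $T$. The ratio
variables for this smaller tableau are non-constant monomials in $q$.
\end{proof}

\subsection{A special fibre}

An \defn{inversion} of $T$ is a pair of entries $k>l$ with $k$ in a
higher row than $l$. If $\inv(T)$ is their number, then $(-1)^{\inv(T)}$
is the sign of the permutation obtained by reading $T$ row by row.

\begin{proposition}
\label{prop:fibre}
For small $\varepsilon>0$, the polynomial
$g_\varepsilon:=\prod_{k=1}^n(z+\varepsilon^k)$ is general. Its preimages
are all real, and $\sgn$ takes the same value at all of them.
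\end{proposition}

\begin{proof}
Fix $T\in\SYT(\lambda)$. Put $a_k:=c_{1k}(q)u_k$ and
$\tilde q_k:=a_k/a_{k+1}$, where $a_{n+1}:=1$. By Lemma~\ref{lem:roots},
$\tilde q_k$ is $q_k$ times a positive analytic function near $q=0$. So
$q\mapsto\tilde q$ is an orientation preserving local diffeomorphism at
the origin, which preserves the sign of each coordinate. For small
$\varepsilon$, the equation $\tilde q=(\varepsilon,\dots,\varepsilon)$
therefore has a positive solution $q$, tending to $0$ with $\varepsilon$.
This gives a real point $\x_T$ with $a_k=\varepsilon^{n+1-k}$, that is,
with $\Wr(\x_T)=g_\varepsilon$. The relative order of the coordinates
$u_{ij}$ of $\x_T$ determines $T$, so these $\nsyt$ points are distinct.
Hence they form the whole fibre, and $g_\varepsilon$ is general.

It remains to show that $J(\x_T)$ and $\Phi(\x_T)$ each have sign
$(-1)^{\inv(T)}$, up to a factor independent of $T$.

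\emph{The sign of $J$.} The changes of variables
$(u_1,\dots,u_n)\mapsto q$ and $(a_1,\dots,a_n)\mapsto\tilde q$ have
triangular Jacobian matrices with positive diagonal. So
$(u_1,\dots,u_n)\mapsto(a_1,\dots,a_n)$ preserves orientation. Reordering
the $u_{ij}$ from row-by-row order to $(u_1,\dots,u_n)$ contributes
$(-1)^{\inv(T)}$. The other two factors of $J$ come from $u\mapsto\x(u)$,
whose Jacobian has constant sign, and from $a\mapsto\prod_k(z+a_k)$,
which is evaluated at the same point for every $T$.

\emph{The sign of $\Phi$.} The discriminants in
Theorem~\ref{thm:formula} are positive, by Lemma~\ref{lem:roots}. The
resultants are
\[
  \Res(W_i,W_{i+1})=\prod_{k\in A_i}\ \prod_{l\in A_{i+1}}
  (c_{ik}u_k-c_{i+1,l}u_l)\,.
\]
For small $\varepsilon$, a factor is negative if $k<l$ and positive if
$k>l$. It is also positive if $k=l$. Indeed, if this entry is in row
$r>i$, then
\[
  \frac{c_{ik}(0)}{c_{i+1,k}(0)}=\frac{L+1}{L}>1\,,
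  \qquad\text{where } L=\lambda^k_i-\lambda^k_r+r-i\,.
\]
The number of negative factors is thus
$\binom{|A_{i+1}|}{2}+\lambda_i|A_{i+1}|$, which does not depend on $T$,
minus the number of inversions whose larger entry is in row $i$. Taking
the product over $i$ completes the proof.
\end{proof}

\begin{corollary}
\label{cor:real}
If $g\in\Pn(1^n)$ is general, then every $\x\in\Wr^{-1}(g)$ is real and
has $\sgn(\x)=1$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:fibre}, the degree over $\Pn(1^n)$ is
$\pm\nsyt$. The sum \eqref{eqn:degree} has at most $\nsyt$ terms, so all
preimages of $g$ are real and have the sign of the degree. Since
$J(\x_*)\ne0$, there are points arbitrarily close to $\x_*$ lying over
general polynomials in $\Pn(1^n)$. So this sign is $+1$.
\end{proof}

In particular, every choice of $\x_*$ gives the same orientation.

\begin{proof}[Proof of Theorem~\ref{thm:shapiro}]
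The space $\x$ lies in some cell $\X$, and $\Wr(\x)$ is a limit of
general polynomials in $\Pn(1^n)$. Since $\Wr$ is open, $\x$ is a limit
of their preimages, which are real.
\end{proof}

\section{Non-real roots}
\label{sec:complex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose distinct real numbers $a_1,\dots,a_{n_1},b_1,\dots,b_{n_2}$, and
put
\[
  g_0:=\prod_{i=1}^{n_1}(z-a_i)\prod_{j=1}^{n_2}(z-b_j)^2\,.
\]
By Theorem~\ref{thm:shapiro}, proved above, every $\x\in\Wr^{-1}(g_0)$ is
real. Let $m(\x)$ be its multiplicity in the fibre, and let $v(\x)$ be
the number of $b_j$ that are vertical for $\x$. We first show that
\begin{equation}
\label{eqn:wall}
  \deg\big(\Wr:\X(\mu)\to\Pn(\mu)\big)
  =\sum_{\x\in\Wr^{-1}(g_0)}(-1)^{v(\x)}m(\x)\,.
\end{equation}

Choose small disjoint balls $B_\x\subset\X$ centred at the points of the
fibre. By Lemma~\ref{lem:local}(iii), on $B_\x(\RR)$ the function $\Phi$
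is the product of $v(\x)$ of the discriminants $\delta_{b_j}$ and a real
function of constant sign $\eta_\x=\pm1$. By properness, there is a small
ball $N\subset\Pn$ centred at $g_0$ whose preimage lies in
$\bigcup B_\x$. Each map $B_\x\cap\Wr^{-1}(N)\to N$ is proper, of degree
$m(\x)$. Its restriction to real points is also proper, and has some
degree $e_\x$ with respect to the coordinate orientations.

Perturb $g_0$ to general polynomials $g_+\in N\cap\Pn(1^n)$ and
$g_-\in N\cap\Pn(\mu)$, by splitting every double root into two real
roots or two conjugate roots respectively. Each $\delta_{b_j}$ is
positive over $g_+$ and negative over $g_-$. So the real points of $B_\x$
contribute $\eta_\x e_\x$ to the sum \eqref{eqn:degree} for $g_+$, and
$(-1)^{v(\x)}\eta_\x e_\x$ to the sum for $g_-$. By
Corollary~\ref{cor:real}, the first contribution is $m(\x)$. This proves
\eqref{eqn:wall}.

Now let $\boldsymbol\alpha=(\alpha^1,\dots,\alpha^{n_2})$, with each
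$\alpha^j$ equal to $(2)$ or $(1,1)$. Let $m_{\boldsymbol\alpha}$ be the
total multiplicity of the points of $\Wr^{-1}(g_0)$ that have type
$\alpha^j$ at $b_j$ for all $j$. These points are the support of the
scheme
\[
  \X\cap\bigcap_i X_{(1)}(a_i)\cap\bigcap_j X_{\alpha^j}(b_j)\,.
\]
This is a subscheme of $\Wr^{-1}(g_0)$, because the equations saying that
$(z-b)^{|\alpha|}$ divides the Wronskian vanish on the variety
$X_\alpha(b)$. By Proposition~\ref{prop:classical}(ii),
\[
  m_{\boldsymbol\alpha}\ \ge\
  \langle s_\lambda,\,s_1^{n_1}s_{\alpha^1}\dotsm s_{\alpha^{n_2}}\rangle\,.
\]
Summing over $\boldsymbol\alpha$ gives $\nsyt$ on both sides, since
$s_2+s_{11}=s_1^2$. So equality holds for every $\boldsymbol\alpha$, and
the right side of \eqref{eqn:wall} is
\[
  \big\langle s_\lambda,\,s_1^{n_1}(s_2-s_{11})^{n_2}\big\rangle
  =\langle s_\lambda,\,p_1^{n_1}p_2^{n_2}\rangle
  =\chi^\lambda(\mu)\,.\qedhere
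\]
\end{proof}

\section{Concluding remarks}

Brazelton and Levinson \cite{BL} recently defined an analogue of the
degree in Theorem~\ref{thm:main} for Grassmannians over other fields,
with values in the Grothendieck--Witt ring. They show that it depends
only on the Galois action on the roots of the Wronskian, and ask for its
value in general. Their local weights are built from the Jacobian and an
equation for the closure of $Z$. Theorem~\ref{thm:formula} gives such an
equation on the big cell, with rational coefficients, and
Lemma~\ref{lem:roots} gives its leading coefficient at each $\x_T$ as
well as its sign. It would be interesting to know whether this is enough
to answer their question.

\end{document}
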